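\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Cs}{\mathbb C^\times}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Harm}{\mathcal H}
\newcommand{\Hs}{\mathrm H}
\newcommand{\Ls}{\mathrm L}
\newcommand{\Ns}{\mathrm N}
\newcommand{\Ks}{\mathrm K}
\newcommand{\Ts}{\mathrm T}
\newcommand{\Bs}{\mathrm B}
\newcommand{\he}{\mathfrak h}
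\newcommand{\lel}{\mathfrak l}
\newcommand{\nen}{\mathfrak n}
\newcommand{\kek}{\mathfrak k}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tot}{\mathrm{tot}}

\title{Equivariant cohomology and zero schemes via the Cartan model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausel and Rychlewicz proved that for a regular action of a principally paired group on a smooth projective variety, the zero scheme over the Kostant section is the spectrum of equivariant cohomology. We give a short proof which treats all such groups at once. An equivariant differential form is a polynomial on the Lie algebra, so it can be restricted to the Kostant section. By Kostant's theorem this restriction is a quasi-isomorphism of Dolbeault complexes, and its target computes the functions on the zero scheme. The proof needs no reduction to solvable groups, localisation theorem, cell decomposition, Chern classes or Poincar\'e series, and it does not use the non-equivariant theorems of Carrell--Lieberman and Akyildiz--Carrell.
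\end{abstract}

\maketitle

\section{Introduction}

Much of the topology of a compact manifold can be read off at the zeros of a vector field. The Poincar\'e--Hopf theorem recovers the Euler characteristic, and for a holomorphic field Bott's formula \cite{Bott} recovers the Chern numbers. Carrell and Lieberman \cite{CL} reached the ring structure: if the zero scheme is finite and nonempty, the cohomology of a smooth projective variety is an associated graded of its coordinate ring. Akyildiz and Carrell \cite{AC} removed the filtration when a $\Cs$-action rescales the field. Brion and Carrell \cite{BC} then identified a one-parameter deformation of the zero scheme with the spectrum of $\Cs$-equivariant cohomology.

This paper concerns the extension of the last result to groups of higher rank, due to Hausel and Rychlewicz \cite{HR}, which is the main theorem of the thesis \cite{R}. Let $\Bs_2\subset\SL_2$ be the group of upper triangular matrices.

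\begin{definition}
A \emph{principally paired} group is a connected complex linear algebraic group $\Hs$ with a homomorphism $\Bs_2\to\Hs$ such that the image $e\in\he$ of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ is regular. This means that its centraliser $C_\he(e)$ has the dimension $r$ of a maximal torus of $\Hs$. We write $\tau(t)\in\Hs$ for the image of $\operatorname{diag}(t,t^{-1})$ and $h\in\he$ for the image of $\operatorname{diag}(1,-1)$.
\end{definition}

\begin{definition}
An action of $\Hs$ on a smooth projective variety $X$ is \emph{regular} if the vector field generated by $e$ has finitely many zeros.
\end{definition}

Choose a Levi decomposition $\Hs=\Ns\rtimes\Ls$, where $\Ns$ is the unipotent radical and $\Ls$ contains the image of $\tau$. Write $e=e_n+e_l$ with $e_n\in\nen$ and $e_l\in\lel$. There is a unique $\ssl_2$-triple $(e_l,f_l,h_l)$ in $\lel$ with $h-h_l$ central in $\lel$ (see Lemma \ref{weights} and Remark \ref{choice}). The \emph{Kostant section} is the affine space
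\[
\Ss=e+C_\lel(f_l)\subset\he .
\]
Each $v\in\he$ generates a vector field $V_v$ on $X$. For an affine subspace $Y\subset\he$, these fields form a section of the pullback of $T_X$ to $Y\times X$. We denote its zero scheme by $\ZZ_Y$. The group $\Cs$ acts on $\ZZ_\Ss$ by
\begin{equation}\label{action}
t\cdot(v,x)=\bigl(t^{-2}\Ad_{\tau(t)}v,\ \tau(t)x\bigr),
\end{equation}
and a function $F$ has degree $d$ if $F(t\cdot(v,x))=t^{-d}F(v,x)$. The ring $H^*_\Hs=\C[\lel]^\Ls$ maps to $\C[\Ss]$ by pullback along the projection $\he\to\he/\nen=\lel$.

\begin{theorem}[{\cite[Theorem 1.2]{HR}, \cite[Theorem 1.3]{R}}]\label{main}
Let a principally paired group $\Hs$ act regularly on a smooth projective complex variety $X$, and let $\pi:\ZZ_\Ss\to\Ss$ be the projection. Then $\ZZ_\Ss$ is affine and reduced, and there is a commutative diagram of graded rings
\[
\begin{tikzcd}
H^*_\Hs(X;\C)\arrow[r,"\rho","\cong"'] & \C[\ZZ_\Ss]\\
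H^*_\Hs\arrow[u]\arrow[r,"\cong"'] & \C[\Ss].\arrow[u,"\pi^*"']
\end{tikzcd}
\]
Thus $\ZZ_\Ss\cong\Spec H^*_\Hs(X;\C)$ as $\Cs$-schemes over $\Ss\cong\Spec H^*_\Hs$.
\end{theorem}

The proof in \cite{HR,R} starts with solvable groups. It describes the points of $\ZZ_\Ss$ by a Jordan normal form and defines $\rho$ pointwise, by localisation. To see that the resulting functions are regular, it shows that Chern classes of linearised bundles generate the cohomology, using Bia{\l}ynicki-Birula cells, Riemann--Roch and equivariant K-theory. Injectivity comes from the localisation theorem, and surjectivity from a comparison of Poincar\'e series which rests on \cite{CL,AC}. For a general group one then constructs a Weyl group action on the zero scheme of a Borel subgroup and identifies the quotient. The later paper \cite{R2} computes the Poincar\'e series from a Koszul complex over $\Ss$, and otherwise follows the same plan.

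We replace these steps by two restriction maps. Let $D(Y)$ be the complex of polynomial maps from $Y$ to smooth forms on $X$, with the differential $\dbar-\iota_{V_v}$ at $v\in Y$. Let $\Ks\subset\Ls$ be a maximal compact subgroup. Restriction of polynomials gives
\begin{equation}\label{zigzag}
D(\lel)^\Ks\longleftarrow D(\he)^\Ks\longrightarrow D(\Ss).
\end{equation}
The left term is the Dolbeault version of the Cartan model of $H^*_\Hs(X)$. The right term computes $H^*(\ZZ_\Ss,\OO)$. If we keep only $\dbar$ in the differential, then on cohomology \eqref{zigzag} becomes
\[
\C[\lel]^\Ls\longleftarrow\C[\he]^\Ls\longrightarrow\C[\Ss]
\]
tensored with $H^*(X)$. These maps are isomorphisms, essentially by Kostant's theorem, and Theorem \ref{main} follows. For a reductive group the left arrow is the identity, so a single restriction does all the work.

The complexes in \eqref{zigzag} are of a known kind. The operator $\dbar-\iota_V$ for one vector field goes back to Bott \cite{Bott} and was studied by Liu \cite{Liu}. The use of the Koszul complex is due to Carrell and Lieberman \cite{CL}, and over $\Ss$ to Rychlewicz \cite{R,R2}. The bigraded Cartan model appears in the work of Lillywhite \cite{Lil} and Teleman \cite{Tel}. The closest precedent for our argument is the paper of Carrell, Kaveh and Puppe \cite{CKP}, who relate this model for a $\Cs$-action to the Koszul complex of the generating vector field. A related viewpoint on fixed point schemes, through Hochschild homology, is developed by L\"owit \cite{Low}. Our contribution is the comparison \eqref{zigzag}. We do not use the theorems of any of these papers.

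Section \ref{secback} states the classical results that we use. Section \ref{seckos} proves the few properties of $\Ss$ and $\ZZ_\Ss$ that we need; the arguments there for positivity of weights, finiteness and reducedness are shortened versions of those in \cite{HR}. In Section \ref{secmain} we prove Theorem \ref{main}, and we check that $\rho$ is functorial and agrees with the map of \cite{HR}. Section \ref{secext} derives the versions for the total zero scheme and for non-regular actions.

\section{Background material}\label{secback}

\subsection{Notation}
Everything is defined over $\C$, cohomology has complex coefficients, and points are closed points. We write $\C[Z]$ for the ring of global functions on a scheme $Z$, and $n=\dim X$. We use the basic structure theory of linear algebraic groups \cite{Borel} freely. Since $g_*V_v=V_{\Ad_gv}$, the group $\Hs$ acts on $\ZZ_\he$ by $g(v,x)=(\Ad_gv,gx)$.

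A maximal compact subgroup $\Ks\subset\Ls$ is connected and Zariski dense in $\Ls$, and $\lel=\kek\otimes_{\mathbb R}\C$. The inclusion $\Ks\subset\Hs$ is a homotopy equivalence, so $H^*_\Hs(X)=H^*_\Ks(X)$.

Let $A=\bigoplus A^{a,b}$ be the algebra of smooth complex forms on $X$, decomposed by type. We regard $V_v$ as a holomorphic field of type $(1,0)$. The real vector field of the flow $\exp(sv)$ is then $V_v+\overline{V_v}$.

\subsection{Koszul complexes}\label{seckoszul}
Suppose that a section of a vector bundle of rank $n$ on a smooth variety has a zero scheme $Z$ of codimension at least $n$. Then its components form a regular sequence at each point of $Z$. Hence its Koszul complex resolves $\OO_Z$, and $Z$ is Cohen--Macaulay of pure codimension $n$. In particular $Z$ has no embedded components, so it is reduced if it is generically reduced. See \cite[Sections 1.6 and 2.1]{BH}.

\subsection{Hodge theory}\label{sechodge}
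Average a K\"ahler metric on $X$ to make it $\Ks$-invariant. Let $\Harm=\bigoplus\Harm^{a,b}$ be the space of harmonic forms and $G$ the Green operator of the $\dbar$-Laplacian. By the Hodge theorem \cite[Chapter 0]{GH}, the complex $(A,\dbar)$ is the direct sum of $\Harm$, with zero differential, and $\Harm^\perp$, which has the contracting homotopy $\dbar^*G$. The splitting and the homotopy commute with $\Ks$. Moreover $\Harm\cong H^*(X)$, so the connected group $\Ks$ acts trivially on $\Harm$. For any representation $M$ of $\Ks$ we therefore have
\begin{equation}\label{hodge}
H^*(M\otimes A,\dbar)=M\otimes\Harm,\qquad H^*\bigl((M\otimes A)^\Ks,\dbar\bigr)=M^\Ks\otimes\Harm .
\end{equation}
We also use Dolbeault's theorem together with GAGA \cite{Serre}: for the algebraic sheaf $\Omega^a_X$, the natural map $H^b(X,\Omega_X^a)\to H^b(A^{a,\bullet},\dbar)$ is an isomorphism.

\subsection{The Cartan model}\label{seccartan}
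View $(\C[\lel]\otimes A)^\Ks$ as the algebra of equivariant polynomial maps $\kek\to A$, with linear polynomials in degree $2$. It carries the differential
\[
(d_\Ks\alpha)(\xi)=\bigl(d-\iota_{V_\xi}-\iota_{\overline{V_\xi}}\bigr)\,\alpha(\xi),\qquad \xi\in\kek .
\]
Cartan's theorem \cite[Chapters 2 and 4]{GS} identifies its cohomology with the graded algebra $H^*_\Ks(X)$, naturally in the compact group and the manifold. For a point it gives $H^*_\Hs=\C[\lel]^\Ls$. Conventions differ by a factor $\kappa^m$ in degree $m$, for a constant $\kappa\ne0$. We choose the one in which the first Chern class of a character is its differential.

\subsection{Kostant's theorems}\label{seckostant}
We need two facts about the connected reductive group $\Ls$. First, a regular nilpotent element of a Borel subalgebra has a nonzero component in every simple root space, and it lies in no other Borel subalgebra \cite[Section 5]{K1}. Second, if $(e_l,f_l,h_l)$ is an $\ssl_2$-triple with $e_l$ regular, then the restriction $\C[\lel]^\Ls\to\C[e_l+C_\lel(f_l)]$ is an isomorphism \cite[Theorem 7]{K2}. When $\Ls$ is a torus, the triple is zero.

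\section{Kostant sections and regular actions}\label{seckos}

\subsection{Principally paired groups}
Choose a Borel subgroup $\Bs_l\subset\Ls$ containing the image of $\Bs_2\to\Hs\to\Ls$, and a maximal torus $\Ts\subset\Bs_l$ containing the image of $\tau$. Write $\bb=\nen\oplus\bb_l=\ttt\oplus\uu$, where $\uu\supset\nen$ is the ideal of nilpotent elements of $\bb$. Then $e\in\uu$ and $h\in\ttt$. We take $\Ks$ to contain the maximal compact subgroup of $\Ts$.

\begin{lemma}\label{weights}
The element $e_l$ is regular in $\lel$ and lies in a unique $\ssl_2$-triple $(e_l,f_l,h_l)$ such that $z=h-h_l$ is central in $\lel$. The eigenvalues of $\ad h$ on $\uu$ and of $\ad z$ on $\nen$ are positive, and $C_\he(h)=\ttt$.
\end{lemma}

\begin{proof}
The projection $\he\to\lel$ maps $[e,\he]$ onto $[e_l,\lel]$. So the latter has codimension at most $r$, and $e_l$ is regular. It has a nonzero component $x_\alpha$ for each simple root $\alpha$, and $[h,e_l]=2e_l$. Hence $\alpha(h)=2$ for all simple $\alpha$, and $e_l=\sum x_\alpha$. Let $h_l=\sum c_\alpha\alpha^\vee$ be the sum of the positive coroots, and let $f_l=\sum c_\alpha y_\alpha$, where $y_\alpha\in\lel_{-\alpha}$ and $[x_\alpha,y_\alpha]=\alpha^\vee$. As $\alpha(h_l)=2$ for all simple $\alpha$, this is a triple with $z$ central. It is unique, because $h_l$ must be the component of $h$ in $[\lel,\lel]$, and $e_l,h_l$ determine $f_l$.

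The map $\ad e:\bb\to\uu$ has kernel of dimension at most $r=\dim\ttt$, so it is onto. It raises $h$-weights by $2$. If $m$ is the least weight in $\uu$, then $m-2$ occurs in $\bb$ but not in $\uu$, which forces $m=2$. So $h$ is positive on $\uu$. It is then negative on the negative root spaces of $\lel$, and $C_\he(h)=\ttt$.

Finally, an eigenspace of $\ad z$ in $\nen$ is an $\lel$-module. On it $h_l=[e_l,f_l]$ has trace zero and $h$ has positive trace, so the eigenvalue of $z$ is positive.
\end{proof}

On $C_\lel(f_l)$, which has dimension $r$, the element $h$ acts as $h_l$, and so with nonpositive weights. Therefore $t\cdot v=t^{-2}\Ad_{\tau(t)}v$ preserves $\Ss$, and
\begin{equation}\label{contract}
\lim_{t\to\infty}t\cdot v=e\qquad\text{for all }v\in\Ss .
\end{equation}

\begin{remark}\label{choice}
No other triple through $e_l$ gives a section preserved by this action, so our choice loses no generality. Indeed, if $\tau$ preserves $C_\lel(f_l)$, it normalises the only Borel subalgebra of $\lel$ containing $C_\lel(f_l)$. It also normalises $\bb_l$. These two subalgebras meet in the Cartan subalgebra containing $h_l$. So $h-h_l$ lies in that Cartan subalgebra and commutes with $e_l$, which makes it central.
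\end{remark}

\begin{corollary}\label{invariants}
Every element of $\C[\he]^\Ls$ is pulled back from $\he/\nen=\lel$, and both restrictions
$\C[\lel]^\Ls\leftarrow\C[\he]^\Ls\to\C[\Ss]$
are isomorphisms.
\end{corollary}

\begin{proof}
An $\Ls$-invariant polynomial has weight zero for $z$. As $z$ acts by zero on $\lel$ and with positive weights on $\nen$, the polynomial does not involve the coordinates on $\nen$. This gives the first isomorphism. The projection to $\lel$ maps $\Ss$ isomorphically onto $e_l+C_\lel(f_l)$, so the second is Kostant's theorem.
\end{proof}

Let $\Delta(v)$ be the coefficient of $\lambda^r$ in $\det(\lambda-\ad_\he v)$, and put $\Ss^\circ=\{v\in\Ss:\Delta(v)\neq0\}$.

\begin{lemma}\label{generic}
The open set $\Ss^\circ$ is nonempty. Every $v\in\he$ with $\Delta(v)\ne0$ lies in the Lie algebra of a maximal torus.
\end{lemma}

\begin{proof}
The polynomial $\Delta$ is invariant, and $\Delta(h)\ne0$ because $C_\he(h)=\ttt$. So $\Delta|_\Ss\ne0$ by Corollary \ref{invariants}. If $\Delta(v)\neq0$, the centraliser of the semisimple part $v_s$ has dimension at most $r$. But $v_s$ lies in the Lie algebra $\ttt'$ of a maximal torus. Hence $C_\he(v_s)=\ttt'$, and this contains $v$.
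\end{proof}

\subsection{Structure of \texorpdfstring{$\ZZ_\Ss$}{Z}}

\begin{lemma}\label{smooth}
Let $(v,x)\in\ZZ_\Ss$, where $v\in\Lie(\Ts')$ for a torus $\Ts'\subset\Hs$ and $\pi^{-1}(v)$ is finite. Then $\Ts'$ fixes $x$, and $\ZZ_\Ss$ is smooth at $(v,x)$.
\end{lemma}

\begin{proof}
The connected group $\Ts'$ permutes the finitely many zeros of $V_v$, so it fixes them. In formal coordinates at $x$ which are weight vectors for $\Ts'$, we have $V_v=\sum\lambda_ix_i\,\partial/\partial x_i$. No $\lambda_i$ vanishes, as the zero is isolated. So the $n$ equations of $\ZZ_\Ss$ have independent differentials at $(v,x)$.
\end{proof}

\begin{proposition}\label{structure}
If the action is regular, then $\ZZ_\Ss$ is affine, reduced and of pure dimension $r$, and $\pi^{-1}(\Ss^\circ)$ is dense in it.
\end{proposition}

\begin{proof}
Since $\pi$ is proper, the set of $v\in\Ss$ with infinite fibre is closed. It is $\Cs$-stable and does not contain $e$, so it is empty by \eqref{contract}. Thus $\pi$ is finite, and $\ZZ_\Ss$ is affine of dimension at most $r$. By Section \ref{seckoszul} it is Cohen--Macaulay of pure dimension $r$. Every component therefore maps onto $\Ss$, and $\pi^{-1}(\Ss^\circ)$ is dense. This open set is smooth by Lemmas \ref{generic} and \ref{smooth}, so $\ZZ_\Ss$ is reduced.
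\end{proof}

\section{Equivariant forms as functions on the zero scheme}\label{secmain}

\subsection{The complexes \texorpdfstring{$D(Y)$}{D(Y)}}
In this subsection the action need not be regular. For an affine subspace $Y\subset\he$, let $D(Y)=\C[Y]\otimes A$ be the algebra of polynomial maps $Y\to A$. Put
\[
D^i(Y)=\bigoplus_{b-a=i}\C[Y]\otimes A^{a,b},\qquad (\delta\alpha)(v)=(\dbar-\iota_{V_v})\,\alpha(v).
\]
Then $\delta$ is a derivation of degree $1$, and $\delta^2=0$ because each $V_v$ is holomorphic. Restriction to a smaller affine subspace is a morphism of differential graded algebras. For $Y=\he$ or $\lel$, the group $\Ks$ acts on $D(Y)$ and commutes with $\delta$.

For $\alpha\in D^0(Y)$, let $\alpha^{0,0}$ be its component of type $(0,0)$. It is a smooth function on $Y\times X$, and we denote by $\ev(\alpha)$ its restriction to the points of $\ZZ_Y$. The map $\ev$ is multiplicative. It kills coboundaries, since $(\delta\beta)^{0,0}=-\iota_{V_v}\beta^{1,0}$ vanishes wherever $V_v$ does. So it is defined on $H^0(D(Y))$.

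\begin{lemma}\label{koszul}
There are $\C[Y]$-linear maps $H^i(D(Y))\to H^i(\ZZ_Y,\OO_{\ZZ_Y})$, which for $i=0$ send $[\alpha]$ to a regular function with values $\ev(\alpha)$. If $\dim\ZZ_Y=\dim Y$, they are isomorphisms for all $i\in\mathbb Z$.
\end{lemma}

\begin{proof}
For an affine open $U\subset X$, let $\mathcal D(U)$ be the complex defined as $D(Y)$, with smooth forms on $U$. The algebraic forms give a subcomplex $\mathcal K(U)=\C[Y]\otimes\Omega_X^{\bullet}(U)$. This is the Koszul complex of the section defining $\ZZ_Y$ over $Y\times U$. It maps to $\mathcal R(U)=\C[\ZZ_Y\cap(Y\times U)]$, placed in degree $0$. Take the total alternating \v Cech complexes for a finite affine cover $(U_j)$ of $X$:
\[
D(Y)\longrightarrow\check C(\mathcal D)\longleftarrow\check C(\mathcal K)\longrightarrow\check C(\mathcal R).
\]
The first three complexes have finite increasing filtrations by the holomorphic degree $a$ of forms. On the graded pieces, the first two arrows are
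\[
A^{a,\bullet}\longrightarrow\check C(A^{a,\bullet})\longleftarrow\check C(\Omega_X^a)
\]
tensored with $\C[Y]$. These are quasi-isomorphisms, the first by partitions of unity and the second by Dolbeault's theorem and GAGA. Hence the first two arrows are quasi-isomorphisms. The complex $\check C(\mathcal R)$ computes $H^*(\ZZ_Y,\OO_{\ZZ_Y})$, so we obtain the required maps. If $\dim\ZZ_Y=\dim Y$, the third arrow is also a quasi-isomorphism, by Section \ref{seckoszul}.

Let $(v,x)\in\ZZ_Y$ with $x\in U_j$. Given a cochain of total degree $0$ in one of the \v Cech complexes, take its component on $U_j$ of type $(0,0)$ and evaluate it at $(v,x)$. As above, this kills coboundaries. It commutes with all three arrows, which proves the claim about values.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Both restriction maps $D(\lel)^\Ks\leftarrow D(\he)^\Ks\to D(\Ss)$ are quasi-isomorphisms.
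\end{lemma}

\begin{proof}
Filter the three complexes by the holomorphic degree $a$. The filtrations are finite, and on the associated graded complexes the differential is $\dbar$. By \eqref{hodge}, the induced maps on their cohomology are the restrictions
\[
\C[\lel]^\Ks\otimes\Harm\longleftarrow\C[\he]^\Ks\otimes\Harm\longrightarrow\C[\Ss]\otimes\Harm .
\]
The $\Ks$-invariant polynomials are the $\Ls$-invariant ones, so these are isomorphisms by Corollary \ref{invariants}.
\end{proof}

For $Y=\he$ or $\lel$, give a homogeneous polynomial of degree $k$ with values in $A^{a,b}$ the \emph{bidegree} $(p,q)=(a+k,b+k)$. Then $\delta$ has bidegree $(0,1)$ and $q-p=b-a$, so
\[
H^i\bigl(D(Y)^\Ks\bigr)=\bigoplus_pH^{p,p+i}\bigl(D(Y)^\Ks\bigr).
\]
Restriction from $\he$ to $\lel$ preserves the bidegree.

\begin{lemma}\label{cartan}
Suppose that $H^i(D(\lel)^\Ks)=0$ for $i\ne0$. Then $H^*_\Hs(X)$ vanishes in odd degrees, and there is an isomorphism of $\C[\lel]^\Ls$-algebras $H^*_\Hs(X)\cong H^0(D(\lel)^\Ks)$. It sends each $c\in H^{2p}_\Hs(X)$ to the class of the $(p,p)$-component of a suitable Cartan cocycle representing $c$.
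\end{lemma}

\begin{proof}
As an algebra, $D(\lel)^\Ks$ is the Cartan model, and the Cartan degree is $p+q$. Take a basis $\xi_j$ of $\kek$, with dual coordinates $y_j$ on $\lel$. Then
\[
d_\Ks=\Bigl(\dbar-\sum y_j\,\iota_{V_{\xi_j}}\Bigr)+\Bigl(\partial-\sum y_j\,\iota_{\overline{V_{\xi_j}}}\Bigr).
\]
The first bracket is $\delta$ and the second has bidegree $(1,0)$. So the Cartan model is a first quadrant double complex. Its filtration by $p$ is multiplicative and gives a spectral sequence
\[
E_1^{p,q}=H^{p,q}\bigl(D(\lel)^\Ks\bigr)\Longrightarrow H_\Hs^{p+q}(X).
\]
By assumption $E_1$ is concentrated on the diagonal $p=q$. Hence the sequence degenerates, the odd cohomology vanishes, and $H^{2p}_\Hs(X)=E_1^{p,p}$. Explicitly, a class of degree $2p$ has a representative whose components all have first degree at least $p$, and we take its $(p,p)$-component. This rule respects products and fixes $\C[\lel]^\Ls$.
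\end{proof}

\subsection{Proof of isomorphism}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{structure}, $\ZZ_\Ss$ is affine, reduced and of dimension $r=\dim\Ss$. Lemmas \ref{key} and \ref{koszul} give
\[
H^i\bigl(D(\lel)^\Ks\bigr)\cong H^i\bigl(D(\he)^\Ks\bigr)\cong H^i(D(\Ss))\cong H^i(\ZZ_\Ss,\OO_{\ZZ_\Ss}).
\]
As $\ZZ_\Ss$ is affine, these groups vanish for $i\neq0$. So Lemma \ref{cartan} applies, and for $i=0$ we obtain a bijection
\[
\rho:H^*_\Hs(X)\xrightarrow{\ \cong\ }H^0\bigl(D(\he)^\Ks\bigr)\xrightarrow{\ \cong\ }\C[\ZZ_\Ss].
\]
The first arrow is a ring homomorphism. So is the second, because $\ZZ_\Ss$ is reduced and the arrow is $[\alpha]\mapsto\alpha^{0,0}|_{\ZZ_\Ss}$. A polynomial in $H^*_\Hs=\C[\lel]^\Ls$ is sent to its pullback to $\he$, and then to the restriction of this pullback. So the diagram commutes. Its bottom arrow is an isomorphism by Corollary \ref{invariants}.

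It remains to compare the gradings. A class $c\in H^{2p}_\Hs(X)$ corresponds to a cocycle $\alpha\in D(\he)^\Ks$ of bidegree $(p,p)$. The function $F_c=\ev(\alpha)$ on $\ZZ_\he$ is $\Ks$-invariant and homogeneous of degree $p$ in $v$. It is regular by Lemma \ref{koszul} for $Y=\he$, so it is invariant under the Zariski closure $\Ls$ of $\Ks$. Since $\tau(t)\in\Ls$,
\[
F_c\bigl(t^{-2}\Ad_{\tau(t)}v,\ \tau(t)x\bigr)=F_c(t^{-2}v,x)=t^{-2p}F_c(v,x).
\]
Thus $\rho(c)=F_c|_{\ZZ_\Ss}$ has degree $2p$.
\end{proof}

\subsection{Functoriality}
We now describe $\rho$ without differential forms. Extend $c\mapsto F_c$ linearly to $H^*_\Hs(X)$. If a torus $\Ts'\subset\Hs$ fixes $x\in X$, we write $c|_x\in H^*_{\Ts'}=\C[\ttt']$ for the restriction of a class $c$ to $x$.

\begin{lemma}\label{values}
The function $F_c$ is $\Hs$-invariant. If a torus $\Ts'\subset\Hs$ fixes $x$ and $v\in\ttt'$, then
\begin{equation}\label{formula}
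F_c(v,x)=c|_x(v).
\end{equation}
\end{lemma}

\begin{proof}
As $h_l$ is a sum of coroots, $z=h-h_l$ is the derivative of a cocharacter $\sigma$ of $\Ts$. Let $u\in\Ns$ and $y\in\ZZ_\he$, and let $t\to0$. By Lemma \ref{weights} and projectivity of $X$, the point $\sigma(t)y$ has a limit in $\ZZ_\he$, and $\sigma(t)u\sigma(t)^{-1}\to1$. So $\sigma(t)uy$ has the same limit. As $F_c$ is continuous and $\sigma$-invariant, $F_c(uy)=F_c(y)$. Hence $F_c$ is invariant under $\Hs=\Ns\Ls$.

Both sides of \eqref{formula} are now unchanged by conjugating $(\Ts',v,x)$, so we may assume $\Ts'\subset\Ts$. By Lemma \ref{cartan}, $F_c$ agrees on $\ZZ_\lel$ with the $0$-form part of a Cartan cocycle representing $c$. Restrict this cocycle to the point $x$ and to the maximal compact subgroup of $\Ts'$, which lies in $\Ks$. Only the $0$-form part survives, and by naturality the result is $c|_x$.
\end{proof}

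By Lemmas \ref{generic} and \ref{smooth}, formula \eqref{formula} applies at every point of the dense set $\pi^{-1}(\Ss^\circ)$, so it determines $\rho$. The isomorphism of \cite{HR,R} is defined by localisation and has the same values there. The two isomorphisms therefore coincide.

\begin{proposition}\label{functorial}
For $i=1,2$, let a principally paired group $\Hs_i$ act regularly on a smooth projective variety $X_i$. Let $\phi:\Hs_1\to\Hs_2$ be a homomorphism with $d\phi(\Ss_1)\subset\Ss_2$, and let $\psi:X_1\to X_2$ be a $\phi$-equivariant morphism. Then $d\phi\times\psi$ maps $\ZZ_{\Ss_1}$ to $\ZZ_{\Ss_2}$, and
\[
\rho_1\circ(\phi,\psi)^*=(d\phi\times\psi)^*\circ\rho_2 .
\]
\end{proposition}

\begin{proof}
The map $\psi$ sends zeros of $V_v$ to zeros of $V_{d\phi(v)}$, and $\ZZ_{\Ss_1}$ is reduced. This gives the first claim. Let $c\in H^*_{\Hs_2}(X_2)$ and $(v,x)\in\ZZ_{\Ss_1}$ with $v\in\Ss_1^\circ$. Choose a torus $\Ts'$ with $v\in\ttt'$; it fixes $x$. By \eqref{formula} for $\Ts'$ and $\phi(\Ts')$, both images of $c$ take the value $c|_{\psi(x)}(d\phi(v))$ at $(v,x)$. Such points are dense.
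\end{proof}

The condition on $\phi$ holds for the identity, for homomorphisms of reductive groups preserving the chosen triples, and for homomorphisms of solvable groups preserving $e$ and the chosen maximal tori.

\subsection{An example}

\begin{example}
Let $\Hs=\GL_{n+1}$ act on $\PP^n$, with $\Ks$ the unitary group. In homogeneous coordinates $u\in\C^{n+1}$, put
\[
\omega=\partial\dbar\log\langle u,u\rangle,\qquad \mu(v,[u])=\frac{\langle vu,u\rangle}{\langle u,u\rangle}.
\]
Then $\iota_{V_v}\omega=\dbar\mu(v,\cdot)$, so $\omega+\mu$ is an invariant $\delta$-cocycle of bidegree $(1,1)$. For $n>0$ the function $\mu$ is not holomorphic on $\he\times\PP^n$. On the zero scheme, however, $u$ is an eigenvector of $v$ and $\mu$ is its eigenvalue, which is a regular function, as Lemma \ref{koszul} predicts. By \eqref{formula} this function is $\rho(c_1^\Hs(\OO(-1)))$. The equation $\det(\mu-v)=0$ on $\ZZ_\Ss$ is the usual relation in $H^*_\Hs(\PP^n)$.
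\end{example}

\section{Extensions: total zero scheme and non-regular actions}\label{secext}

The other two theorems in the introduction of \cite{R} follow with little extra work.

\subsection{Total zero scheme}
As in \cite{HR,R}, the total zero scheme $\ZZ_\tot$ is $\ZZ_\he$ with its reduced structure. We grade its functions by the action $t\cdot(v,x)=(t^{-2}v,x)$.

\begin{theorem}[\cite{HR,R}]
For a regular action, $c\mapsto F_c$ is an isomorphism $H^*_\Hs(X)\to\C[\ZZ_\tot]^\Hs$ of graded $H^*_\Hs$-algebras.
\end{theorem}

\begin{proof}
By Section \ref{secproof} and Lemma \ref{values}, this is a graded homomorphism whose composite with restriction to $\ZZ_\Ss$ is $\rho$. So it suffices to show that an invariant function $F$ which vanishes on $\ZZ_\Ss$ is zero.

Let $w\in\ttt$ with $\Delta(w)\ne0$. By Corollary \ref{invariants}, there is $v\in\Ss$ at which all elements of $\C[\he]^\Ls=\C[\he]^\Hs$ take the same values as at $w$. By Lemma \ref{generic}, $v$ is conjugate to some $w'\in\ttt$. The elements $w$ and $w'$ are conjugate, since $\C[\lel]^\Ls$ separates semisimple orbits. Thus $F$ vanishes over $w$, and by density it vanishes on $\ttt\times X^\Ts$.

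Any point of $\ZZ_\tot$ is conjugate to a point $(v,x)$ with $v\in\bb$. By Lemma \ref{weights}, the cocharacters of $\Ts$ with positive weights on $\uu$ are the lattice points of a nonempty open cone. A general such cocharacter $\lambda$ satisfies $X^\lambda=X^\Ts$. Then $\lim_{t\to0}\lambda(t)(v,x)$ lies in $\ttt\times X^\Ts$, so $F(v,x)=0$.
\end{proof}

\subsection{Non-regular actions}
Here, and only here, we use the theorem of Bia{\l}ynicki-Birula \cite{BB}: a smooth projective variety on which a torus has finitely many fixed points is paved by affine spaces. Its cohomology is then spanned by algebraic classes.

\begin{theorem}[\cite{R,R2}]
Let a principally paired group $\Hs$ act on a smooth projective variety $X$ with $\dim\ZZ_\Ss=\dim\Ss$. Then $H^i(\ZZ_\Ss,\OO_{\ZZ_\Ss})=0$ for $i>0$, and $H^*_\Hs(X)\cong\C[\ZZ_\Ss]$ as graded $\C[\Ss]$-algebras.
\end{theorem}

\begin{proof}
The fibres of $\pi$ are finite over a nonempty open set $\Ss'\subset\Ss^\circ$. By Lemma \ref{generic}, a maximal torus then has finitely many fixed points, so $\Harm^{a,b}=0$ for $a\ne b$. Filter $D(\Ss)$ by $a$ and apply \eqref{hodge}. We find that $H^i(D(\Ss))=0$ for $i\ne0$, and that $H^0(D(\Ss))$ has a finite filtration with quotients $\C[\Ss]\otimes\Harm^{a,a}$. By Lemma \ref{koszul}, the higher cohomology of $\OO_{\ZZ_\Ss}$ vanishes and $\C[\ZZ_\Ss]$ is a free $\C[\Ss]$-module.

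A function in $\C[\ZZ_\Ss]$ whose values are all zero vanishes on $\pi^{-1}(\Ss')$, which is smooth by Lemma \ref{smooth}. It is then a torsion element, hence zero. So functions on $\ZZ_\Ss$ are determined by their values. In Section \ref{secproof}, affineness and reducedness served only to give the vanishing of higher cohomology and this last property. The same proof therefore applies.
\end{proof}

\end{document}
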